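# Exact entanglement growth rate after sudden quenches in the quasiperiodic Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic rate at which entanglement is produced after a ground-state quench of the quasiperiodic transverse-field Ising chain. The result holds for all couplings and every phase of the modulation, and it allows gapless initial states and mobility edges. For Diophantine wave vectors, including the golden mean, a nontrivial quench has a positive rate if and only if the final Hamiltonian has absolutely continuous one-particle spectrum. The Calabrese–Cardy pair formula is an upper bound on the rate and can exceed it strictly. When the modulation is at least as large as the mean coupling, the entropy at the golden mean grows at most as $t^{1/2}$, whatever the initial state.

## I. Introduction

A quasiperiodic chain can support extended, localized and critical excitations, sometimes at the same couplings. All three occur in the quasiperiodic transverse-field Ising model of Chandran and Laumann [1]. Divakaran [2] computed the entanglement entropy after quenches of this model with 512 spins. The entropy grew linearly in the extended regime and saturated in the localized regime. In the critical regime it followed $t^\sigma$ with a quench-dependent $\sigma<1$. With a mobility edge the growth stayed linear for both weak and strong quenches. Related studies cover Fibonacci and Aubry–André chains and their generalizations [3,4].

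For homogeneous chains the linear rate is given by the Calabrese–Cardy picture of quasiparticle pairs, derived for the XY chain by Fagotti and Calabrese [5]. Periodic initial states produce finite multiplets instead of pairs [6]. Our rate formula extends that idea to the infinite multiplets of a quasiperiodic chain, whose spectrum may be a Cantor set of mixed type.

Ballistic motion of a single particle is known rigorously. Kachkovskiy, and Ge and Kachkovskiy, constructed the asymptotic velocity for classes of quasiperiodic operators [7]. Chen and Li proved ballistic spreading whenever there is absolutely continuous spectrum [8]. These results do not decide whether a given many-body state becomes entangled.

Here we prove that the entanglement rate exists, compute it, and decide exactly when it vanishes. We also sharpen $\sigma<1$ to $\sigma\le 1/2$. That part uses the weak-link idea of Nahum, Ruhman and Huse [9]. Nearly vanishing hoppings give the same exponent in work on the critical almost Mathieu operator [10].

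Section II defines the model and collects the spectral facts that we use. Section III states and proves the results, and Sec. IV summarizes them.

## II. The model

We consider the open chain
$$
H=-\frac12\sum_{j=1}^{N-1}J_j\sigma^x_j\sigma^x_{j+1}-\frac12\sum_{j=1}^N\sigma^z_j,\qquad J_j=\mathcal J\big(Q(j+\tfrac12)+\phi\big),
$$
where $\mathcal J(\theta)=J+A\cos\theta$, $J,A\ge0$, and $Q/2\pi$ is irrational. We call $Q$ Diophantine if $|Q/2\pi-p/q|\ge Cq^{-m}$ for some $C,m>0$ and all fractions $p/q$.

The initial Hamiltonian $H_0$ has the same form with $\mathcal J_0=J_0+A_0\cos\theta$. Its ground state evolves under $H$, and $S_l(t)$ is the von Neumann entropy of the first $l$ spins.

The Jordan–Wigner transformation gives $2N$ Majorana operators. In a real gauge, their one-particle Hamiltonian is the restriction $M^N$ to $1\le x\le 2N$ of
$$
(M\psi)(x)=-a_x\psi(x+1)-a_{x-1}\psi(x-1),\qquad a_{2j-1}=1,\quad a_{2j}=J_j .
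$$
Define $M_0$ likewise. Since $\det M_0^N=\pm1$, the initial state is unique. It is Gaussian with Fermi projection $P_N=\mathbf 1(M_0^N<0)$, and [11]
$$
S_l(t)=\tfrac12\operatorname{Tr}s\big(P_N\,e^{iM^Nt}\chi e^{-iM^Nt}P_N\big). \tag{1}
$$
Here $\chi$ projects on $x>2l$, and $s(y)=-y\ln y-(1-y)\ln(1-y)$, extended by zero outside $[0,1]$.

On the infinite line, write $a_x=a(T^x\omega)$. Here $\omega=(\theta,\pm)$, $T(\theta,\pm)=(\theta+Q/2,\mp)$, $a(\theta,+)=1$ and $a(\theta,-)=\mathcal J(\theta)$. The map $T$ is a uniquely ergodic group rotation. Brackets $\langle\cdot\rangle$ denote the average over $\omega$ or $\theta$.

A bounded measurable family of operators is *covariant* if $B_{T\omega}(x,y)=B_\omega(x+1,y+1)$. The trace per site is $\tau(B)=\langle B_\omega(0,0)\rangle$, and $\|B\|_\tau^2=\tau(B^*B)$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

We call $B$ *local* if it is a norm limit of finite-range covariant operators with entries continuous in $\omega$. By unique ergodicity, the average of its diagonal over a long interval then tends to $\tau(B)$ uniformly in $\omega$.

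Put $P=\mathbf 1(M_0<0)$. For almost every $\omega$ the kernel of $M_0$ has dimension at most two, so its trace per site is zero. Thus $1-2P=\operatorname{sgn}M_0$ almost surely, even if $H_0$ is gapless.

**Extended modes**

Let $A<J$. Let $\nu(E)$ be the integrated density of states of $M$, let $\rho=\nu'$, and let $Z$ be the set where the Lyapunov exponent vanishes. We use four known facts.

**(A)** For almost every $\omega$, $Z$ is an essential support of the absolutely continuous spectrum. For almost every $E\in Z$, the Green function is $G(x,y;E+i0)=iu_E(x)\bar u_E(y)$ for $x\ge y$. Here $Mu_E=Eu_E$, and $u_E$ carries unit current, $2a_x\operatorname{Im}[\bar u_E(x)u_E(x+1)]=1$. This is Kotani theory [12].

**(B)** For almost every $E\in Z$, $\langle|u_E(0)|^2\rangle=\pi\rho(E)$ [13].

**(C)** The singular spectrum of $M$ is simple [14].

**(D)** Consider an analytic $SL(2,\mathbb R)$ cocycle over the rotation by $Q$ that is homotopic to a constant and $L^2$-conjugate to rotations. If its rotation number lies in a full-measure set depending only on $Q$, then it is analytically conjugate to rotations [15].

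Remove a null set from $Z$ so that $0<\rho<\infty$ on it. Define the speed and the total extended bandwidth by
$$
v(E)=\frac{\mathbf 1_Z(E)}{\pi\rho(E)},\qquad W=|Z\cap(0,\infty)|=\tfrac12|Z| ,
$$
with $v=0$ off $Z$.

Let $P_{\rm ac}$ project on the absolutely continuous subspace of $M$, and put $P_{\rm s}=1-P_{\rm ac}$. By (A), expansion in the right movers $u_E$ and left movers $\bar u_E$ identifies the range of $P_{\rm ac}$ with $L^2(Z,\mathbb C^2)$. For $\xi\ge0$, the projection on right movers faster than $\xi$ is
$$
\Pi_\xi(x,y)=\frac1{2\pi}\int_{v(E)>\xi}u_E(x)\bar u_E(y)\,dE .
$$
The mode occupation $n(E)$ is defined by $\tau[f(M)P_{\rm ac}P]=\int_Z fn\rho\,dE$.

For bounded real $f$, let $D_f$ act as $f(E)$ on right movers, as $-f(E)$ on left movers, and as zero on the singular subspace. Let $\Delta_E(x,\cdot)$ be the solution with $\Delta_E(x,x)=0$ and $\Delta_E(x,x+1)=1/a_x$. Unit current gives $u_E(x)\bar u_E(y)-\bar u_E(x)u_E(y)=-i\Delta_E(x,y)$. Hence
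$$
D_f(x,y)=-\frac{i}{2\pi}\int_Z f(E)\Delta_E(x,y)\,dE. \tag{2}
$$
The function $\Delta_E(x,y)$ is a polynomial in $E$ and is continuous in $\omega$.

**Extended modes in the phase diagram**

For $A\ge J$ the couplings come arbitrarily close to zero on both half-lines. There is then no absolutely continuous spectrum [16], and we set $W=0$ and $\Pi_\xi=0$.

For Diophantine $Q$, we have $W>0$ in a neighborhood of the axis $A=0$, $J>0$, and of the whole Ising critical arc $J=1+A^2/4$, $0\le A<2$, found in Ref. [1].

Indeed, on the arc $\langle\ln\mathcal J\rangle=0$, and the two-site transfer matrix at $E=0$ is $-\operatorname{diag}(1/\mathcal J,\mathcal J)$. Solving a cohomological equation conjugates it analytically to $-1$. In particular, $0$ lies in the spectrum. For nearby $(E,J,A)$ the conjugated cocycle is close to a constant. By Eliasson's theorem [17], it is reducible to a rotation whenever its rotation number is Diophantine with respect to $Q$. Since $\nu$ is continuous and the spectrum moves continuously with the couplings, these energies carry positive $d\nu$-measure. All solutions are bounded there, so the spectrum there is absolutely continuous [18]. On the axis the cocycle is already constant, and the same argument applies.

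## III. Sudden quenches

For $A<J$, put
$$
\mu=\frac{A}{J+\sqrt{J^2-A^2}},\qquad F_1=1-\Big\langle\frac{\mathcal J_0}{\mathcal J}\Big\rangle=\frac{J-J_0-\mu(A-A_0)}{\sqrt{J^2-A^2}} .
$$

**Theorem 1.** *(a) For all initial and final couplings, as $t\to\infty$,*
$$
S_l(t)-S_l(0)=\Gamma t+o(t),\qquad \Gamma=\int_0^\infty\tau\big[s(\Pi_\xi P\,\Pi_\xi)\big]\,d\xi. \tag{3}
$$
*The error is uniform in $\phi$, $N$ and $l$, provided $\min(l,N-l)\ge9(1+J+A)t$.*

*(b) For $A<J$,*
$$
\frac{\ln2}{3\pi^3}\,\frac{F_1^2W^3}{1+J_0^2+A_0^2/2}\;\le\;\Gamma\;\le\;\frac1\pi\int_{Z\cap(0,\infty)}s(n(E))\,dE\;\le\;\frac{\ln 2}{\pi}W. \tag{4}
$$
*The integral is the Calabrese–Cardy rate. It equals $\Gamma$ if and only if $\Pi_0P\Pi_0=n(M)\Pi_0$, that is, if and only if distinct right movers are initially uncorrelated.*

*(c) For Diophantine $Q$, $\Gamma>0$ if and only if $W>0$ and $(J_0,A_0)\ne(J,A)$.*

**Theorem 2.** *Let $A\ge J$, and let $q$ be the denominator of any convergent of $Q/2\pi$. For every pure initial state and all $\phi,N,l$ and $t\ge0$,*
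$$
|S_l(t)-S_l(0)|\le q\ln2+\Big(\frac{2\pi\sqrt{A^2-J^2}}{q}+\frac{2\pi^2A}{q^2}\Big)t. \tag{5}
$$
*For the golden mean, or any frequency with bounded partial quotients, the growth is therefore $O(t^{1/2})$. On the line $A=J$ it is $O(t^{1/3})$.*

**Weak links: proof of Theorem 2**

Let $p_i$ be the Schmidt weights at the cut $j$. Let $B$ and $B'$ be the matrices of $\sigma_j^x$ and $\sigma^x_{j+1}$ in the Schmidt bases. Only the bond across the cut changes the entropy, and differentiation gives the familiar entangling-rate bound [19]
$$
|\dot S_j|\le\frac{|J_j|}2\sum_{i,k}\sqrt{p_ip_k}\,\Big|\ln\frac{p_i}{p_k}\Big|\,|B_{ik}B'_{ik}|\le|J_j| .
$$
The last step uses $\sqrt{pp'}\,|\ln(p/p')|\le p+p'$ and $\sum_k|B_{ik}B'_{ik}|\le1$.

Since $|Q/2\pi-p/q|\le q^{-2}$, some $j$ with $|j-l|\le q/2$ has its phase within $2\pi/q$ of a zero of $\mathcal J$. By Taylor's formula, $|J_j|$ is at most the bracket in (5). Moving the cut from $l$ to $j$ changes the entropy by at most $(q/2)\ln2$, both at time $0$ and at time $t$. If $j$ lies outside the chain, we move the cut to the end instead. This proves (5). Taking $q$ of order $t^{1/2}$ or $t^{1/3}$ gives the stated exponents. ∎

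Dividing (5) by $t$ and letting first $t$ and then $q$ tend to infinity proves Theorem 1 for $A\ge J$. From now on $A<J$.

**The asymptotic velocity**

Let $X=x-2l-\frac12$ and $V=i[M,X]$. Write $B_t=t^{-1}\int_0^te^{iMt'}Be^{-iMt'}dt'$ for time averages, so that $e^{iMt}Xe^{-iMt}=X+tV_t$. With $c_0=3(1+J+A)$, the exponential series gives
$$
|e^{iMt}(x,y)|\le\sum_{m\ge|x-y|}\frac{(\|M\|\,|t|)^m}{m!}\le e^{c_0|t|-|x-y|}, \tag{6}
$$
and the same bound holds for $M^N$.

**Lemma 1.** *$V_t\to\bar V:=D_v$ in $\|\cdot\|_\tau$. Moreover, for each fixed $C$,*
$$
\lim_{t_0\to\infty}\limsup_{t\to\infty}\ \sup_{\omega,\ |I|\le Ct}\ t^{-1}\|(V_t-V_{t_0})1_I\|_2^2=0, \tag{7}
$$
*where $I$ runs over intervals.*

*Proof.* By the mean ergodic theorem, $V_t$ has a bounded Hermitian limit $\bar V$ that commutes with $M$. Complex conjugation sends $V_t$ to $-V_{-t}$, so $\bar V$ is purely imaginary.

On the singular subspace, (C) makes $\bar V$ a real function of $M$, so it vanishes there. On $L^2(Z,\mathbb C^2)$, conjugation exchanges $u_E$ and $\bar u_E$. A Hermitian $2\times2$ matrix that is odd under this operation is a multiple of $\operatorname{diag}(1,-1)$. Hence $\bar V=D_g$, and $g$ is independent of $\omega$ by ergodicity.

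Since $V(x,x+1)=-ia_x$, Eq. (2) gives
$$
(VD_f)(x,x)=\frac1\pi\int_Zf\,dE=\int fv\,d\nu. \tag{8}
$$
As $D_f$ is conserved, $\tau(VD_f)=\tau(\bar VD_f)$, which equals $\int_Z fg\,d\nu$ by (B). Thus $g=v$. In particular $v$ is bounded.

To prove (7) we compare with a conserved operator, in the spirit of Mazur's bound [20]. Take $f$ continuous. For almost every $\omega$,
$$
\|D_f\|\le\sup|f|,\qquad [M,D_f]=0,\qquad \|D_f\delta_x\|\le\|f(M)\delta_x\| .
$$
The kernel (2) is continuous in $\omega$, so these properties and (8) extend to every $\omega$.

We have $V_{t_0}-V=i[M,B]$ with $\|B\|\le t_0\|V\|$. For any interval $I'$, it follows that
$$
\operatorname{Tr}1_{I'}(V_{t_0}-V)D_f=i\operatorname{Tr}[1_{I'},M]BD_f=O(t_0).
$$
Put $R=V_{t_0}-D_f$ and expand the square. As $|I'|\to\infty$, uniformly in $\omega$,
$$
\begin{aligned}
|I'|^{-1}\|R1_{I'}\|_2^2&\le\tau(V_{t_0}^2)-2\int fv\,d\nu+\int f^2d\nu+o(1)\\
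&=\|V_{t_0}-\bar V\|_\tau^2+\int(f-v)^2d\nu+o(1).
\end{aligned}
$$
This is arbitrarily small for large $t_0$ and suitable $f$.

Finally, $V_t-V_{t_0}=R_t-R+O(t_0/t)$ in operator norm. If $I'$ extends $I$ by $2c_0t$ on each side, (6) gives $\|R_t1_I\|_2\le\|R1_{I'}\|_2+o(1)$. This proves (7). ∎

**The rate: proof of Theorem 1(a)**

For Hermitian matrices $B$ and $B'$, where $B'$ has eigenvalues $b_i$,
$$
|\operatorname{Tr}s(B+B')-\operatorname{Tr}s(B)|\le C\sum_i|b_i|^{1/2}\le C(\operatorname{rank}B')^{3/4}\|B'\|_2^{1/2}. \tag{9}
$$
Indeed, under a rank-one perturbation of size $b$, interlacing shows that the eigenvalues sweep out non-overlapping intervals of total length $|b|$. The trace therefore changes by at most $\|s'\|_{L^2}|b|^{1/2}$. Summing and using Hölder's inequality gives (9).

Let $L=3c_0$, $I=\{|X|<Lt\}$ and $P_I=1_IP_N1_I$. All limits below are uniform in $\phi,N,l$.

*Step 1: traces on the window.* For every noncommutative polynomial $p$,
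$$
\frac1t\operatorname{Tr}_I\,p\big(X/t,\,1_IV_t1_I,\,P_I\big)\longrightarrow\int_{-L}^L\tau\big[p(\xi,\bar V,P)\big]d\xi. \tag{10}
$$
With fixed finite-range local operators in place of $V_t$ and $P_N$, this follows from unique ergodicity. Commutators with $X/t$ are $O(1/t)$, and the ends of $I$ contribute $O(1)$ to the trace. Norm approximation extends the statement to all local operators.

By Cauchy–Schwarz, it remains to approximate $V_t$ and $P_N$ by uniformly bounded local operators in the norm $t^{-1/2}\|\cdot\,1_I\|_2$. The approximants must also approach $\bar V$ and $P$ in $\|\cdot\|_\tau$. Lemma 1 does this for $V_t$.

For $P_N$, choose a continuous $0\le f\le1$ with $|\mathbf 1_{(-\infty,0)}-f|\le g_\eta$. Here $0\le g_\eta\le1$ is a Lipschitz bump supported in $[-\eta,\eta]$. Polynomial approximation lets us replace $f(M_0^N)1_I$ by $f(M_0)1_I$, and it also gives
$$
\|(P_N-f(M_0^N))1_I\|_2^2\le|I|\big(\tau[g_\eta(M_0)^2]+o(1)\big).
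$$
The trace on the right tends to zero with $\eta$. This proves (10).

*Step 2: reduction to the window.* Let $\chi(t)=e^{iMt}\chi e^{-iMt}$. The difference $\chi(t)-\chi$ is the time integral of the evolved current through one bond. By (6), its entries are at most $Cte^{2c_0t-|X(x)|-|X(y)|}$, and the same holds in the finite chain.

The two exponential series started at that bond agree up to order $Lt-1$. Hence the finite- and infinite-chain entries differ by $O(te^{-2c_0t})$.

Put $C_t=1_I\chi(t)1_I$, and let $\chi_R$ project on the sites to the right of $I$. By these two estimates, the square roots of the moduli of the entries of
$$
e^{iM^Nt}\chi e^{-iM^Nt}-\chi_R-C_t
$$
sum to $o(1)$. Applying (9) to one pair of entries at a time gives
$$
2S_l(t)=\operatorname{Tr}s\big((\chi_R+C_t)^{1/2}P_N(\chi_R+C_t)^{1/2}\big)+o(1).
$$
Here we used that $P_NBP_N$ and $B^{1/2}P_NB^{1/2}$ have the same nonzero eigenvalues.

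The blocks of $P_N$ joining $I$ to its complement have rank $O(t)$. Their squared Hilbert–Schmidt norm is $2\operatorname{Tr}(P_I-P_I^2)$, which is $o(t)$ by (10). Deleting them and using (9), we obtain
$$
2S_l(t)=\operatorname{Tr}s(\chi_RP_N\chi_R)+\operatorname{Tr}s\big(C_t^{1/2}P_IC_t^{1/2}\big)+o(t). \tag{11}
$$
The same formula holds for $S_l(0)$, with the same window and with $C_0=1_I\chi$.

*Step 3: the limit.* We have $\chi(t)=\mathbf 1(Y>0)$ with $Y=X/t+V_t$. By (7), the blocks of $Y$ joining $I$ to its complement have Hilbert–Schmidt norm $o(\sqrt t)$. A Lipschitz function $g$ is also Lipschitz for the Hilbert–Schmidt norm, so
$$
\|g(Y)1_I-g(1_IY1_I)1_I\|_2=o(\sqrt t).
$$
Choose such a $g$, with $0\le g\le 1$ and $|\mathbf 1_{(0,\infty)}-g|\le g_\eta$. By (10),
$$
\limsup_{t\to\infty}t^{-1}\|(\chi(t)-g(Y))1_I\|_2^2\le\int\tau[g_\eta(\xi+\bar V)^2]\,d\xi\le2\eta .
$$
Approximate $g$ by polynomials, apply (10), and let $\eta\to0$. For every $m\ge1$ this gives
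$$
t^{-1}\operatorname{Tr}(C_tP_I)^m\to\int_{-L}^L\tau\big[(\mathbf 1(\bar V>\xi)P)^m\big]d\xi .
$$
By Weierstrass approximation of $s$, the second trace in (11) equals
$$
t\int_{-L}^L\tau\big[s(P\,\mathbf 1(\bar V>\xi)P)\big]d\xi+o(t).
$$
At time zero the same calculation applies with $V$ replaced by $0$. It gives $o(t)$, because $s(P)=0$.

Since $P$ is real, $\bar V$ is imaginary and $s(y)=s(1-y)$, negative and positive $\xi$ contribute equally. For $\xi>0$, Lemma 1 gives $\mathbf 1(\bar V>\xi)=\Pi_\xi$, which vanishes for $\xi>L$. Subtracting the two instances of (11) proves (3). ∎

**Bounds on the rate: proof of Theorem 1(b)**

The conditional expectation of $\Pi_\xi P\Pi_\xi$ onto the operators $f(M)\Pi_\xi$ is $n(M)\Pi_\xi$, because a real $P$ weights both directions equally. Jensen's inequality for the concave function $s(y)+2y^2$ gives
$$
\tau[s(\Pi_\xi P\Pi_\xi)]\le\frac12\int_{v>\xi}s(n)\rho\,dE-2\|\Pi_\xi P\Pi_\xi-n(M)\Pi_\xi\|_\tau^2 .
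$$
Integrate over $\xi$ and use $v\rho=1/\pi$ and $n(-E)=1-n(E)$. This proves the upper bounds and the equality criterion.

For the lower bound, let $\Xi(x)=+1$ if $a_x$ is a field bond and $\Xi(x)=-1$ otherwise. Then $\Xi M_0^m$ anticommutes with $\operatorname{sgn}M_0$. For odd $m$, both $\Xi M_0^m$ and $D_f$ are antisymmetric, so (2) gives
$$
\tau(i\Xi M_0^mD_f)=\frac1{2\pi}\int_ZfF_m\,dE,\qquad F_m(E)=-2\Big\langle\Xi(0)\sum_{y=1}^mM_0^m(0,y)\Delta_E(0,y)\Big\rangle. \tag{12}
$$
Each $F_m$ is a polynomial, and $F_1$ is the constant defined before Theorem 1.

The operator $B=i\Xi M_0$ is Hermitian and imaginary, and it is off-diagonal with respect to $P$. By (12),
$$
\tau(B\Pi_\xi)=\frac{F_1}{4\pi}\,|\{v>\xi\}| .
$$
With $y=P\Pi_\xi P$, Cauchy–Schwarz gives
$$
\tau(B\Pi_\xi)^2\le4\|PB(1-P)\|_\tau^2\,\|(1-P)\Pi_\xi P\|_\tau^2=2\tau(M_0^2)\,\tau(y-y^2).
$$
Now $s(y)\ge4\ln2\,(y-y^2)$ and $\tau(M_0^2)=1+J_0^2+A_0^2/2$. Also $|\{v>\xi\}|\ge2W-\pi\xi$, since $dE=\pi v\,d\nu$ on $Z$. Integrating over $0<\xi<2W/\pi$ gives the lower bound in (4). ∎

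The pair formula can fail. Take $J=1$, $A=0$, $J_0=0$ and small $A_0>0$, and write $M_0=M_h+A_0M'$ with $M_h^2=1$. Then
$$
\operatorname{sgn}M_0=M_h+\tfrac12A_0(M'-M_hM'M_h)+O(A_0^2).
$$
The first-order term couples the right movers $e^{ikx}$ and $e^{ik'x}$ with $2(k'-k)\equiv\pm Q$. Its amplitude is proportional to $\cos\frac{k+k'}2-\cos\frac{3(k+k')}2$, which does not vanish identically. So $\Gamma$ is strictly below the Calabrese–Cardy rate.

**Positivity: proof of Theorem 1(c)**

The lower bound in (4) leaves open the quenches with $F_1=0$. To cover them, we show that modes coupled by the modulation almost never have the same velocity.

**Lemma 2.** *Let $Q$ be Diophantine. If a covariant operator $B$ commutes with $\bar V$, then $BP_{\rm ac}$ is a function of the energy and the direction of motion.*

*Proof.* We may assume $W>0$. Put $k(E)=\pi\nu(E)$. On $Z$ this map is injective and preserves null sets in both directions.

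*Bloch form.* By (B), the real and imaginary parts of $u_E$ give an $L^2$ conjugacy of the two-site transfer matrix to rotations. The mean rotation angle is $\pm2k(E)$. For almost every $E\in Z$, fact (D) and the Diophantine condition then give an analytic conjugacy to a constant rotation.

Unless $4k\in Q\mathbb Z+2\pi\mathbb Z$, Fourier expansion shows that the only measurable invariant nonreal directions are the eigendirections of this rotation. Hence $\arg[u_E(1)/u_E(0)]\in(0,\pi)$ is analytic in $\theta$. Its mean is $k(E)$ by oscillation theory. Solving the cohomological equation by Fourier series, we choose the phase of $u_E$, measurably in $E$, so that
$$
u_E(x+1;\omega)=e^{ik(E)}u_E(x;T\omega). \tag{13}
$$
Let $K$ act as $\pm k(E)$ on right and left movers. Then $\bar V=w(K)$, where $w(\pm k(E))=\pm v(E)$ and $w=0$ elsewhere on the circle.

*No equal velocities.* We claim that for $\lambda\notin2\pi\mathbb Z$,
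$$
w(k+\lambda)\ne w(k)\quad\text{for almost every }k\in\pm k(Z). \tag{14}
$$
Equal velocities have equal signs, so it suffices to treat $k,k+\lambda\in(0,\pi)$. Extend $k$ to $\operatorname{Im}z>0$ by the usual complex quasimomentum [21],
$$
k(z)=i\int\ln(E-z)\,d\nu(E)-i\langle\ln a\rangle .
$$
By the Thouless formula, $\operatorname{Im}k(z)>0$ is the Lyapunov exponent. Since $\operatorname{Re}k'>0$, the map is univalent. Call its image $\mathcal D$ and its inverse $\mathcal E$.

The flow $\dot z=i/k'(z)$ increases $\operatorname{Im}z$ and exists for all positive times. So $\mathcal D$ is invariant under upward translation. The expansion at $z=\infty$ shows that $\mathcal D$ contains all sufficiently high points above any compact subinterval of $(0,\pi)$. There
$$
\mathcal E(k)\sim-e^{\langle\ln a\rangle}e^{-ik}.
$$
In particular, $\mathcal D\cap(\mathcal D-\lambda)$ is connected.

At almost every $E\in Z$, $k'$ has a finite nontangential limit with real part $\pi\rho(E)$. This limit is real, because $k(E)$ is real and $\operatorname{Im}k>0$ in the upper half-plane. Thus $\mathcal D$ contains truncated cones at $k(E)$, and $\mathcal E'\to v(E)$ in them.

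If (14) failed, $\mathcal E'(k+\lambda)-\mathcal E'(k)$ would have nontangential limit zero on a set of positive measure. It would then vanish identically, by the Luzin–Privalov uniqueness theorem. But $\mathcal E'(k+\lambda)/\mathcal E'(k)\to e^{-i\lambda}\ne1$ as $\operatorname{Im}k\to\infty$. This proves (14).

*Conclusion.* The operator $B$ commutes with $P_{\rm ac}$, the support of $\bar V$. In the representation on $L^2(Z,\mathbb C^2)$, Eq. (13) turns covariance into $B_{T\omega}=e^{iK}B_\omega e^{-iK}$.

Let $B_\lambda$ be the Fourier coefficient of $B_\omega$ for the character with $T$-eigenvalue $e^{i\lambda}$. Then $e^{iK}B_\lambda=B_\lambda e^{i(K+\lambda)}$. Commutation with $w(K)$ gives
$$
B_\lambda[w(K+\lambda)-w(K)]=0 .
$$
By (14), only the trivial character survives. So $B$ commutes with $K$, which has simple spectrum. ∎

If $W=0$ or $H_0=H$, Eq. (3) gives $\Gamma=0$. Conversely, suppose $W>0$ and $\Gamma=0$. Then $\Pi_\xi P\Pi_\xi$ is a projection for almost every $\xi$. Thus $P$ commutes with $\Pi_\xi$ and, being real, with its complex conjugate. Hence $P$ commutes with $\bar V$ and, by Lemma 2, with every $D_f$.

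The left side of (12) then vanishes for all $f$, because $\Xi M_0^m$ anticommutes with $1-2P$. Since $|Z|>0$, every polynomial $F_m$ is identically zero.

Put $r=\mathcal J_0/\mathcal J$ and $p_m=\langle\prod_{j=1}^{m}r(\theta+jQ)\rangle$, with $p_0=1$. The coefficient of $E^{2m}$ in $F_{2m+1}$ comes from the straight path of length $2m+1$ and equals $p_m-p_{m+1}$. So $p_1=p_2=p_3=1$.

Using $\Delta_E(0,3)=(E^2-a_1^2)/(a_0a_1a_2)$ and summing the paths of length three, we also find
$$
\begin{aligned}
0=F_3&=1+2\langle\mathcal J_0^2\rangle+\langle r(E^2-\mathcal J^2)\rangle-\langle r(2+\mathcal J_0^2)\rangle-p_2(E^2-1)\\
&=-\langle\mathcal J^2r(r-1)^2\rangle .
\end{aligned}\tag{15}
$$
If $A_0\le J_0$, then $r\ge0$ and (15) already forces $r=1$.

In general, $\mathcal J$ is proportional to $|1+\mu e^{i\theta}|^2$. The condition $p_1=1$ then forces
$$
\delta:=r-1=\beta\,\frac{\mu+\cos\theta}{|1+\mu e^{i\theta}|^2}=\beta\sum_{m\ge1}(-\mu)^{m-1}\cos m\theta
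$$
for some real $\beta$. Suppose $\beta\neq0$. Write $c=\mu^2$, $\delta_\pm(\theta)=\delta(\theta\pm Q)$ and $g_m=(e^{-imQ}-c)^{-1}$.

The condition $p_2=1$ reads $\langle\delta\delta_+\rangle=\frac12\beta^2\operatorname{Re}g_1=0$, so $\cos Q=c$. Equation (15) becomes $c+\frac12+\frac34\beta\mu=0$, that is,
$$
\beta\mu=-\tfrac23(2c+1). \tag{16}
$$
Summing the Fourier series, with $\cos Q=c$ and $d=4c^2+3c+1$, gives
$$
\langle\delta_-\delta_+\rangle=\frac{\beta^2}2\operatorname{Re}g_2=-\frac{\beta^2(2c+1)}{2d},
$$
$$
\langle\delta_-\delta\,\delta_+\rangle=-\frac{\mu\beta^3}4\big(|g_1|^2+2\operatorname{Re}g_1g_2\big)=-\frac{\mu\beta^3}{4(1+c)d}.
$$
The condition $p_3=1$ says that these two averages sum to zero, so $\beta\mu=-2(2c+1)(1+c)$. This contradicts (16), since $c\ge0$. Hence $\beta=0$ and $H_0=H$. ∎

**Quenches with a mobility edge**

Theorem 1 accounts for the observation in Ref. [2] that even a strong quench gives linear growth when a mobility edge is present. Equation (3) involves only the compression of $P$ to extended modes. Exciting localized modes cannot make the rate vanish. The singular modes do, however, enter the saturation value.

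**Corollary.** *Let $Q$ be Diophantine and $A<J$. Let $S$ be the entropy of a block of $\ell$ spins at distance at least $9(1+J+A)t$ from both ends. Take $\ell,t\to\infty$ at fixed ratio, and then $t/\ell\to\infty$. Then*
$$
\frac S\ell\longrightarrow\int_Zs(n(E))\rho(E)\,dE+\tau\big[s(P_{\rm s}PP_{\rm s})\big]. \tag{17}
$$

*Proof.* Put $\zeta=2\ell/t$. Repeat Steps 1–3 with a window containing the block and both light cones. Now $\mathbf 1(0<Y<\zeta)$ replaces $\mathbf 1(Y>0)$, and $\chi_R$ is absent. This gives
$$
\frac S\ell\to\frac1\zeta\int_0^\zeta\tau\Big[s\Big(\sum_{m\in\mathbb Z}\Pi^{(m)}P\,\Pi^{(m)}\Big)\Big]d\xi,
$$
where $\Pi^{(m)}=\mathbf 1\big(\xi+m\zeta<\bar V\le\xi+(m+1)\zeta\big)$.

The map $B\mapsto\sum_m\Pi^{(m)}B\,\Pi^{(m)}$ is an orthogonal projection for $\|\cdot\|_\tau$. It lies between the spectral projections of $B\mapsto[\bar V,B]$ for $\{0\}$ and for $[-\zeta,\zeta]$. As $\zeta\to0$, it therefore converges strongly to the projection onto the commutant of $\bar V$, uniformly in $\xi$. By Lemma 2, that projection sends $P$ to $n(M)P_{\rm ac}+P_{\rm s}PP_{\rm s}$. ∎

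The first term of (17) is the generalized Gibbs entropy of the extended modes. The second comes from entanglement between the singular modes and the extended modes that have left the block. It vanishes exactly when $P$ commutes with $P_{\rm s}$, so it is absent unless both kinds of spectrum are present.

## IV. Conclusions

We have proved four results for sudden quenches of the quasiperiodic Ising chain.

(i) The entanglement rate exists for all couplings and is given by Eq. (3). The pair formula bounds it from above and is not always exact.

(ii) For Diophantine $Q$, every nontrivial quench gives linear growth if the final Hamiltonian has absolutely continuous spectrum, and no quench does otherwise. Linear growth holds in particular in a neighborhood of the whole Ising critical arc.

(iii) For $A\ge J$ at the golden mean, any growth exponent obeys $\sigma\le1/2$, and $\sigma\le1/3$ when $A=J$. A larger fitted exponent can only be transient.

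(iv) A mobility edge does not suppress linear growth, but it can add the second term of Eq. (17) to the saturation entropy.

We have not determined the exact exponent in the critical regime, proved bounded entropy in the localized regime, or located the boundary of the region $W>0$. A power-law lower bound to accompany Theorem 2 is the natural next problem.
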